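\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\smallskip \noindent \textbf{#1.}}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}{\mathsf{str}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Visit}{\textsc{Visit}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Enumeration for annotated grammars\\ by backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amarilli, Jachiet, Mu\~noz and Riveros showed that the annotations of a
string~$w$ by an unambiguous annotated grammar~$\cG$ can be enumerated with
output-linear delay, using $\cO(|w|^3\cdot|\cG|)$ preprocessing time and memory.
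Their proof rests on a persistent data structure for unions and products, which
has its own enumeration procedure. We give a short, self-contained proof of the
same theorem without such a structure. We write the parse forest as a
context-free grammar and list its derivations by ordinary backtracking. A
three-case induction shows that the search makes at most three calls per symbol
that it produces. A buffer then turns this average into a worst-case bound.
\end{abstract}

\section{Introduction}

A query can have far more answers than one can afford to store. An
\emph{enumeration algorithm} therefore first \emph{preprocesses} its input, and
then hands over the answers one at a time. The waiting time for an answer is the
\emph{delay}. As each answer has to be written down, the best one can hope for is
\emph{output-linear} delay, i.e., a delay proportional to the size of that
answer.

Such guarantees have been much studied for \emph{document spanners}~\cite{FKRV},
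which are queries that extract information from text. For spanners given by
unambiguous context-free grammars, Peterfreund~\cite{Pet} obtained constant delay
after quintic preprocessing. Amarilli, Jachiet, Mu\~noz and Riveros~\cite{AJMR}
then proposed the more general model of \emph{annotated grammars}. Their main
result is that cubic preprocessing suffices for output-linear delay whenever the
grammar is unambiguous.

The hard part of that result is the delay. Classical parsing represents all
outputs in cubic space by unions and products. In this representation, however, a
short output may lie at the end of a long chain of unions, and may involve many
products with the empty string. The proof in~\cite{AJMR} removes both obstacles,
so that every single output is cheap to find. Our goal in this paper is to show
that both can be left in place: a search that meets many choices also finds many
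outputs, and these outputs pay for it.

\paragraph{Contributions}
We give a new proof of the main theorem of~\cite{AJMR} (Theorem~3 in the extended
version), with the same hypotheses, machine model, and bounds on time and memory.
The first step (Section~\ref{sec:output}) uses textbook constructions to build a
grammar whose language is the set of outputs. The second step
(Section~\ref{sec:enum}) explores the derivations of this grammar by
backtracking, and prints the results through a buffer. The one new ingredient is
Lemma~\ref{lem:count}, which bounds the cost of the search even though unit rules
and $\eps$-rules remain. No outside result is needed. Two standard linear-time
routines are proved in the appendix.

\paragraph{Related work}
The proof in~\cite{AJMR} uses the \emph{enumerable compact sets} of Mu\~noz and
Riveros~\cite{MR22}. It rearranges unions as they are created, so that a product
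or a leaf is always nearby, and it stores the empty string separately. To
enumerate, it maintains a tree of iterators, which is unfolded, read and pruned
for each output. A later and more modular presentation of such iterators is
in~\cite{MR25}. The other route mentioned in~\cite{AJMR} is the circuit algorithm
of Amarilli, Bourhis, Jachiet and Mengel~\cite{ABJM}, which skips unions using a
reachability index on multitrees. Our proof has no rearrangement of unions, no
reachability index, no tree of iterators, and no separation of empty from
nonempty outputs.

The tools that we use instead are old. The grammar of Section~\ref{sec:output}
comes from the construction of Bar-Hillel, Perles and Shamir~\cite{BPS}; see
Billot and Lang~\cite{BL} for parse forests as grammars, and Kimelfeld, Martens
and Niewerth~\cite{KMN} for the link between grammars and union--product
representations. Our contraction step is the usual clean-up of straight-line
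programs (see, e.g.,~\cite{Loh}). Evening out the delay with a buffer is also a
known idea, found in the work of Goldberg~\cite{Gol} and in the Cheater's Lemma
of Carmeli and Kr\"oll~\cite{CK}. The closest precedents are the output queue of
Uno~\cite{Uno} and the buffering results of Capelli and Strozecki~\cite{CS},
where a small buffer suffices for backtracking algorithms. We follow their idea,
counting symbols rather than solutions because our outputs have different
lengths.

\section{Grammars and Enumeration}\label{sec:prelim}

We work in the setting of~\cite{AJMR}, which we now recall.

\paragraph{Strings and annotations}
Fix a finite alphabet $\Sigma$ and a finite set $\Omega$ of annotations. For
$a\in\Sigma$, $o\in\Omega$ and a position~$i$, put
\[
  \str(a)=\str((a,o))=a,\qquad \ann(a,i)=\eps,\qquad \ann((a,o),i)=(o,i),
\]
where $\eps$ is the empty string. For a string $\hat w=\tau_1\cdots\tau_n$ over
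$\Sigma\cup(\Sigma\times\Omega)$, put
$\str(\hat w)=\str(\tau_1)\cdots\str(\tau_n)$ and
$\ann(\hat w)=\ann(\tau_1,1)\cdots\ann(\tau_n,n)$. Observe that $\str(\hat w)$
and $\ann(\hat w)$ together determine~$\hat w$.

\paragraph{Annotated grammars}
The size of a context-free grammar (CFG) is the total length of its rules, where
$X\to\gamma$ has length $1+|\gamma|$. All derivations are leftmost. A
\emph{derivation tree} has the start symbol at its root and a string of terminals
as its yield; these trees correspond bijectively to the derivations of terminal
strings. A CFG is \emph{unambiguous} if distinct derivation trees have distinct
yields. An \emph{annotated grammar} $\cG$ is a CFG with terminals
$\Sigma\cup(\Sigma\times\Omega)$. Its \emph{outputs} on $w\in\Sigma^*$ are the
elements of
\[
  \sem{\cG}(w)=\{\ann(\hat w)\mid \hat w\in L(\cG),\ \str(\hat w)=w\}.
\]

\paragraph{Problem statement}
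We consider the following task.
\begin{center}
\framebox{\begin{tabular}{rl}
\textbf{Input:} & An unambiguous annotated grammar $\cG$ and $w=a_1\cdots a_n$\\
\textbf{Output:} & Each element of $\sem{\cG}(w)$, exactly once
\end{tabular}}
\end{center}
The machine is a unit-cost RAM with logarithmic word size, addition and
subtraction. Nonterminals are numbered, so they can index arrays. The delay is
\emph{output-linear} if each output $\mu$ is completed within $c\,(|\mu|+1)$
steps after the previous one (or after the preprocessing, for the first one), and
the algorithm halts within $c$ steps once no output is left. Here $c$ is an
absolute constant. Memory is measured over both phases. We state our bounds for
$n\geq1$; for the empty string they hold with $1$ in place of~$n$.

\section{Output Grammars}\label{sec:output}

In this section we build a CFG that generates the outputs of $\cG$ on~$w$. We
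first recall two routine transformations, and then give the construction.

\paragraph{Standard transformations}
The following facts are well known (see, e.g.,~\cite{LL}). Their proofs are in
Appendix~\ref{apx:routine}.

\begin{lemma}\label{lem:routine}
Each of the following can be done in linear time on a CFG, without changing the
number of derivation trees of any string:
\begin{itemize}
\item[(a)] make every right-hand side either one terminal, or a string of at most
  two nonterminals;
\item[(b)] detect that the language is empty, or else \emph{trim} the grammar,
  i.e., delete the nonterminals and rules that occur in no derivation tree.
\end{itemize}
\end{lemma}

\paragraph{Construction}
We want each step of a derivation either to be a real choice or to lengthen the
current string. It is convenient to let the start symbol of the resulting grammar
be any string $\sigma$ of length at most one.

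\begin{proposition}\label{prp:output}
In time $\cO(n^3|\cG|)$, we can either detect that $\sem{\cG}(w)=\emptyset$, or
build a CFG $H$ with $N=\cO(n^2|\cG|)$ nonterminals and with right-hand sides of
length at most two, such that:
\begin{itemize}
\item[(i)] $H$ is trimmed and unambiguous, and $L(H)=\sem{\cG}(w)$;
\item[(ii)] if a nonterminal has only one rule, then its right-hand side has
  length two;
\item[(iii)] every derivation from $\sigma$ has at most $N$ steps.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:routine}(a) to~$\cG$, and let $S$ be its start symbol.
Define a CFG $H_0$ with a nonterminal $X[i,j]$ for each nonterminal $X$ of~$\cG$
and all $0\le i\le j\le n$. We say that $X[i,j]$ \emph{covers} the positions
$i+1,\dots,j$. The start symbol is $S[0,n]$, and the rules are
\begin{align*}
X[i-1,i]&\to\ann(\tau,i)
  &&\text{for } X\to\tau \text{ with } \str(\tau)=a_i,\\
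X[i_0,i_d]&\to Y_1[i_0,i_1]\cdots Y_d[i_{d-1},i_d]
  &&\text{for } X\to Y_1\cdots Y_d \text{ and } i_0\le\dots\le i_d.
\end{align*}
For $d=0$, the second line reads $X[i,i]\to\eps$. As $d\le2$, we can write $H_0$
down in time $\cO(n^3|\cG|)$, storing its nonterminals in nested arrays.

Take a derivation tree of $\cG$ whose yield $\hat w$ satisfies $\str(\hat w)=w$.
Label each nonterminal node with the endpoints of the factor below it, and apply
$\ann$ to the terminals. This gives a derivation tree of $H_0$ with yield
$\ann(\hat w)$. The map is a bijection: its inverse replaces each rule of $H_0$
by the unique rule of $\cG$ that it comes from. Thus $L(H_0)=\sem{\cG}(w)$.
Moreover, $H_0$ is unambiguous, because an output determines $\hat w$, which has
only one tree in~$\cG$.

Apply Lemma~\ref{lem:routine}(b) to $H_0$, stopping if the language is empty. Now
$H_0$ is \emph{acyclic}, i.e., no nonterminal $A$ derives a string containing $A$
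in one or more steps. Otherwise, pumping would give infinitely many derivation
trees for finitely many outputs. So we can sort the nonterminals in linear time,
placing each one after those in its right-hand sides.

We now \emph{contract} the grammar. Following this order, we define for each
nonterminal $A$ a string $\varphi(A)$ of length at most one; $\varphi$ fixes
terminals and acts on strings symbol by symbol. If $A$ has a single rule
$A\to\gamma$ and $|\varphi(\gamma)|\le1$, we delete $A$ and set
$\varphi(A)=\varphi(\gamma)$. Otherwise we keep $A$, set $\varphi(A)=A$, and
replace each rule $A\to\gamma$ by $A\to\varphi(\gamma)$. This takes constant time
per rule. Call the result $H$, and let $\sigma=\varphi(S[0,n])$. A deleted
nonterminal offered no choice, so splicing out the nodes with deleted labels is a
yield-preserving bijection from the derivation trees of $H_0$ to those of~$H$.
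(No two rules become equal, as $H_0$ would then be ambiguous.) This gives~(i),
and (ii) holds by construction.

For (iii), note that a nonterminal $X[i,i]$ derives only~$\eps$, so it has a
single rule by unambiguity. This rule only mentions nonterminals $Y[i,i]$, so
$\varphi(X[i,i])=\eps$ by induction along the order. Hence every kept nonterminal
covers some position. It then occurs at most once in a derivation tree of~$H_0$:
two nodes on the same branch have different labels by acyclicity, and any other
two nodes cover disjoint sets of positions. So a derivation of an output in $H$
has at most $N$ steps. As $H$ is trimmed, every derivation from $\sigma$ extends
to one of these.
\end{proof}

\section{Buffered Backtracking}\label{sec:enum}

Having built $H$, we now enumerate its language. We first present the search,
then bound its cost per symbol, and last add the buffer to obtain the main result
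(Theorem~\ref{thm:main}).

\begin{algorithm}[ht]
\caption{$\Visit(u,\alpha)$, where $u$ is the string of terminals obtained so far
and $\alpha$ is the string that remains to be expanded.}\label{alg:visit}
\begin{algorithmic}[1]
\If{$\alpha=\eps$}
  \State emit the symbols of $u$, and then the separator $\#$
\ElsIf{$\alpha=x\beta$ for a terminal $x$}
  \State $\Visit(ux,\beta)$
\ElsIf{$\alpha=A\beta$ for a nonterminal $A$}
  \For{each rule $A\to\gamma$ of $H$}
    \State $\Visit(u,\gamma\beta)$
  \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

\paragraph{Search}
We run $\Visit(\eps,\sigma)$, given as Algorithm~\ref{alg:visit}. The branches of
its recursion tree correspond to the derivations of terminal strings
from~$\sigma$. So, by~(i), it emits every output exactly once. By~(iii), a branch
applies at most $N$ rules, and it moves at most $n$ terminals to~$u$. Hence at
most
\[
  h=N+n+1
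\]
calls are active at any time.

We store $u$ and $\alpha$ in two global arrays used as stacks, with the last
symbol of $u$ and the first symbol of $\alpha$ on top. A call changes $\cO(1)$
cells before each recursive call, and restores them afterwards. We also keep the
recursion stack explicitly, so that the search can be paused and resumed. All of
this takes $\cO(h)$ memory. An \emph{event} is the start of a call, the end of a
call, or the emission of one symbol. Advancing the search to its next event takes
constant time.

\paragraph{Counting calls}
A particular output may take many calls to reach. For instance, with the rules
$A_i\to A_{i+1}\mid x_i$ for $1\le i<k$ and $A_k\to\eps\mid x_k$, the search from
$A_1$ descends $k$ levels to find the empty output. But it then finds $k$ more
outputs on its way back. This is an instance of a general fact.

\begin{lemma}\label{lem:count}
If the subtree of a call consists of $t$ calls, which together emit $e$ symbols
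(separators included), then $t\le3e$.
\end{lemma}

\begin{proof}
Give the call $\Visit(u,\alpha)$ the \emph{weight} $p=2|u|+|\alpha|$. We show by
induction on the subtree that
\[
  t+p+2\le 3e.
\]
\begin{itemize}
\item If the call has no child, then $\alpha=\eps$. So $t=1$, $p=2|u|$ and
  $e=|u|+1$, and the inequality holds.
\item If it has one child, then it either moves a terminal from $\alpha$ to~$u$
  or, by~(ii), replaces one symbol of $\alpha$ by two. Either way, the child has
  weight $p+1$. Its subtree has $t-1$ calls and emits $e$ symbols, so the
  inequality is the same as for the child.
\item If it has $d\ge2$ children, let $t_i,p_i,e_i$ be their values. Applying a
  rule shortens $\alpha$ by at most one symbol, so $p\le p_1+1$. As $4\le 2d$, we
  get
  \[
    t+p+2\ \le\ \sum_{i=1}^d t_i+p_1+4\ \le\ \sum_{i=1}^d(t_i+p_i+2)
    \ \le\ \sum_{i=1}^d 3e_i\ =\ 3e.\qedhere
  \]
\end{itemize}
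\end{proof}

As the recursion has depth at most $h$, this bound carries over from subtrees to
arbitrary periods of the search.

\begin{lemma}\label{lem:window}
A sequence of consecutive events that contains at most $h$ emissions has length
at most $9h$.
\end{lemma}

\begin{proof}
The calls that both start and end within the sequence form disjoint full subtrees
of the recursion tree, whose emissions all belong to the sequence. By
Lemma~\ref{lem:count} there are at most $3h$ such calls, which give at most $6h$
events. Any other call that starts or ends within the sequence is active just
before it or just after it. There are at most $2h$ such calls, each giving one
start or one end. The remaining events are the at most $h$ emissions.
\end{proof}

\paragraph{Enumeration algorithm}
Cut the search into \emph{stages}, ending a stage after every $h$-th emission.
Each stage emits exactly $h$ symbols, except the last one, which emits fewer. By
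Lemma~\ref{lem:window}, each stage has at most $9h$ events. The emitted symbols
are not printed at once, but saved in one of two arrays of length~$h$.

The preprocessing phase applies Proposition~\ref{prp:output}. If there is no
output, the enumeration phase just halts. Otherwise, the preprocessing also runs
the first stage, in time $\cO(h)$, and saves its symbols in the first array. The
enumeration phase then repeats the following round until the search has ended:
\begin{quote}
Print the $h$ symbols of the first array. After printing each of them, advance
the next stage by nine events (or to its end), saving what it emits in the second
array. Then exchange the roles of the two arrays.
\end{quote}
A round allows for $9h$ events, so it always completes the next stage. Once the
search has ended, we print the saved symbols of the last stage and halt.

This prints exactly what the search emits, in the same order. It takes constant
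time to print the first symbol, to go from any symbol to the next, and to halt
after the last. An output $\mu$ is printed as $\mu\#$, so its delay is
$\cO(|\mu|+1)$. Besides the memory used to build~$H$, we only need
$\cO(h)=\cO(n^2|\cG|)$ cells. We have proved:

\begin{theorem}[Main theorem of~\cite{AJMR}]\label{thm:main}
There is an algorithm which, on input an unambiguous annotated grammar $\cG$ and
a string $w$, spends $\cO(|w|^3\cdot|\cG|)$ time on preprocessing and then
enumerates $\sem{\cG}(w)$ with output-linear delay. The constant in the delay
depends on neither $\cG$ nor~$w$, and the two phases use $\cO(|w|^3\cdot|\cG|)$
memory.
\end{theorem}

\section{Conclusions and Future Work}

We have shown that backtracking through a trimmed and contracted parse forest,
with a buffer, is enough to enumerate the outputs of an unambiguous annotated
grammar with cubic preprocessing and output-linear delay. We have not revisited
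the results of~\cite{AJMR} on rigid grammars and pushdown annotators.

The buffer has to be filled before the enumeration begins. This is harmless for
Theorem~\ref{thm:main}, but it matters in the streaming setting of~\cite{MR22},
where enumerable compact sets allow an enumeration to start immediately after any
update. We leave open whether the present argument can be adapted to that
setting.

\begin{thebibliography}{99}

\bibitem{ABJM}
A.~Amarilli, P.~Bourhis, L.~Jachiet, and S.~Mengel.
A circuit-based approach to efficient enumeration.
In \emph{ICALP}, 2017. arXiv:1702.05589.

\bibitem{AJMR}
A.~Amarilli, L.~Jachiet, M.~Mu\~noz, and C.~Riveros.
Efficient enumeration for annotated grammars.
In \emph{PODS}, 2022. Extended version: arXiv:2201.00549.

\bibitem{BPS}
Y.~Bar-Hillel, M.~Perles, and E.~Shamir.
On formal properties of simple phrase structure grammars.
\emph{Zeitschrift f\"ur Phonetik, Sprachwissenschaft und
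Kommunikationsforschung}, 14, 1961.

\bibitem{BL}
S.~Billot and B.~Lang.
The structure of shared forests in ambiguous parsing.
In \emph{ACL}, 1989.

\bibitem{CS}
F.~Capelli and Y.~Strozecki.
From amortized to worst case delay in enumeration algorithms.
arXiv:2108.10208.

\bibitem{CK}
N.~Carmeli and M.~Kr\"oll.
On the enumeration complexity of unions of conjunctive queries.
\emph{ACM Trans. Database Syst.}, 46(2), 2021.

\bibitem{DG}
W.~F. Dowling and J.~H. Gallier.
Linear-time algorithms for testing the satisfiability of propositional Horn
formulae.
\emph{J. Logic Programming}, 1(3), 1984.

\bibitem{FKRV}
R.~Fagin, B.~Kimelfeld, F.~Reiss, and S.~Vansummeren.
Document spanners: A formal approach to information extraction.
\emph{J. ACM}, 62(2), 2015.

\bibitem{Gol}
L.~A. Goldberg.
\emph{Efficient algorithms for listing combinatorial structures}.
PhD thesis, University of Edinburgh, 1991.

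\bibitem{KMN}
B.~Kimelfeld, W.~Martens, and M.~Niewerth.
A unifying perspective on succinct data representations.
arXiv:2309.11663.

\bibitem{LL}
M.~Lange and H.~Lei\ss.
To CNF or not to CNF? An efficient yet presentable version of the CYK algorithm.
\emph{Informatica Didactica}, 8, 2009.

\bibitem{Loh}
M.~Lohrey.
Ranked MSO-enumeration over compressed words.
arXiv:2606.03947.

\bibitem{MR22}
M.~Mu\~noz and C.~Riveros.
Streaming enumeration on nested documents.
In \emph{ICDT}, 2022. arXiv:2010.06037.

\bibitem{MR25}
M.~Mu\~noz and C.~Riveros.
Constant-delay enumeration for SLP-compressed documents.
\emph{Logical Methods in Computer Science}, 21(1), 2025. arXiv:2209.12301.

\bibitem{Pet}
L.~Peterfreund.
Grammars for document spanners.
In \emph{ICDT}, 2021. arXiv:2003.06880.

\bibitem{Uno}
T.~Uno.
Two general methods to reduce delay and change of enumeration algorithms.
Technical Report NII-2003-004E, National Institute of Informatics, 2003.

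\end{thebibliography}

\appendix
\section{Proofs of Section~\ref{sec:output}}

\subsection{Proof of Lemma~\ref{lem:routine}}\label{apx:routine}

\paragraph{Part (a): short rules}
Replace each occurrence of a terminal $\tau$ by a fresh nonterminal $T$ with the
rule $T\to\tau$. Then replace each rule $X\to Y_1\cdots Y_d$ with $d>2$ by
\[
  X\to Y_1Z_1,\quad Z_1\to Y_2Z_2,\quad\dots,\quad Z_{d-2}\to Y_{d-1}Y_d,
\]
where the $Z_i$ are fresh. This takes linear time. Each fresh nonterminal has one
rule and one occurrence in a right-hand side. Splicing out the fresh nodes is
therefore a yield-preserving bijection from the new derivation trees to the old
ones.

\paragraph{Part (b): trimming}
We use counters, as for Horn formulas~\cite{DG}. Each rule counts the occurrences
of unmarked nonterminals in its right-hand side, and each nonterminal has a list
of its occurrences. Initially nothing is marked. We keep a list of the rules
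whose counter is zero, and process each of them once: if its left-hand side is
unmarked, we mark it and decrement the counter for each of its occurrences. This
takes linear time. A nonterminal is marked if and only if it derives a terminal
string, by induction on the time of marking in one direction, and on the length
of the derivation in the other.

If the start symbol is unmarked, the language is empty. Otherwise, delete the
unmarked nonterminals and all rules that mention them. Then run a graph search
from the start symbol, and delete the nonterminals that it does not reach,
together with their rules. Nothing that we deleted occurs in a derivation tree.
Conversely, each remaining rule can be reached from the start symbol, and the
resulting derivation can be completed, so the rule occurs in a derivation
tree.\qed

\end{document}
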